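\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}

\title{\textbf{Paying for Win Probability:\\ Team Contests under Arbitrary Victory Rules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Two teams fight pairwise battles, and their managers compete by designing rewards. We allow every monotone victory rule and let rewards respond to battle results. When budgets bind in expectation, paying each winner for the win probability he adds is a pure-strategy equilibrium among all limited-liability contracts, for every rule and every timing. The equilibrium winning probability is unique and explicit, and the two teams' expected rewards are aligned. We then turn to hard budgets. If shares of the prize are promised battle by battle, then under every rule each manager can hold her rival within a factor linear in the number of battles of the aligned winning probability. In large weighted majority contests with no dominant battle, the additive error vanishes. If instead a fund is divided after the results are known, then in a large contest with a sharp threshold, whether a team can secure victory depends on what it can pay after \emph{defeat}.
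\end{abstract}

\newpage

\section{Introduction}

Few collective contests are settled by a plain count of victories. Elections weight states or group voters into districts, procurements combine scores with technical thresholds, and sports nest games within sets. Rewards are seldom flat either. A bonus may depend on who won which match, and a promise may be made after early results are in. A manager who faces a rival manager must therefore decide whom to pay and also for which results.

Kuang, Lu, and Zhu (2026), henceforth KLZ, solve the benchmark case. Victory goes to a simple majority, and each manager fixes in advance how a prize will be shared if her team wins. KLZ prove that there is a unique pure-strategy equilibrium and that it is \emph{aligned}: both managers give each battle the same share, proportional to its discriminatory power, closeness, and pivotality. They ask what happens under other victory rules, under outcome-contingent rewards, and under renegotiation.

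To see the difficulty, group the battles into three large districts, each decided by majority, and award victory to the team that carries two districts. Whatever shares one manager fixes, her rival can abandon the best-funded district and outbid her throughout the other two. Unless the budgets are far apart, every fixed schedule can be beaten with probability close to one. There is then no pure-strategy equilibrium, aligned or otherwise.

We show that rewards which respond to results remove this obstacle. Our main result (Theorem~\ref{thm:insured}) lets each manager choose \emph{any} nonnegative payments as functions of the full profile of results, under a budget that binds in expectation. For every monotone victory rule, every number of battles, and every timing, the game has an explicit pure-strategy equilibrium. The manager lists the battles in order, tracks a forecast of her team's chance of victory as their results are entered, and pays each winner
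\[
\text{bonus}\ \propto\ \text{effective discriminatory power}\times\text{win probability added}.
\]
This contract guarantees the equilibrium winning probability against every rival contract and in every equilibrium of the players' effort game. Expected rewards are aligned, and they obey KLZ's formula for a transformed technology. Battles may be Tullock contests or all-pay auctions.

Why does one contract work for all rules? The changes in the forecast add up to the final result minus the initial forecast. A rival can therefore raise her chance of victory only by beating the odds in battles that move the forecast. The contract puts stakes on exactly those battles, in proportion to how far they move it. Every route to victory then has the same price at the margin. The argument uses concavity within each battle and needs no concavity of the team's winning probability.

The same accounting gives two results for budgets that must be met in every state. Theorem~\ref{thm:reneg} keeps KLZ's victory-contingent shares but lets managers promise them one battle at a time. Under every rule and every order of $n$ battles, each manager can hold her rival to at most $e(n+1)$ times the rival's aligned winning probability. This factor is optimal up to a logarithm. If the contest is unlikely to be decided by a margin of order $\log n$ battles, the additive error is small as well. Theorem~\ref{thm:funded} lets managers divide a fund after simultaneous battles. In a large contest with a sharp threshold, a team can secure victory when its fund after defeat is large enough relative to the rival's fund after victory, and otherwise it can secure essentially nothing. If funds are available only after victory, the outcome is self-fulfilling whatever the budgets.

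The results have limits. The exact solution requires that bonuses be insurable and payable after defeat. For hard budgets we obtain bounds and limits, and we do not claim an exact pure-strategy equilibrium. Throughout, battle technologies are homogeneous of degree zero.

The paper builds on the team contest of Fu, Lu, and Pan (2015) and on the competition between managers introduced by KLZ. Feng, Jiao, Kuang, and Lu (2024) study prize design by a single organizer. For direct spending on simultaneous battles, the link between allocation and pivotality appears in Lake (1979), Snyder (1989), and Duffy and Matros (2015). Budgets that bind in expectation are familiar from General Lotto games (Myerson, 1993), where the expectation is over a player's own randomization. Prat and Rustichini (2003) study the existence of pure equilibria when several principals pay several agents, and Dal B\'o (2007) shows the power of payments that are contingent on being pivotal. Win probability added is a baseball statistic that goes back to Mills and Mills (1970).

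Theorem~\ref{thm:reneg} also applies to sequential Colonel Blotto games. These have been solved for simple majority by Klumpp, Konrad, and Solomon (2019) and for additive objectives by Anbarci, Cingiz, and Ismail (2023). Fu, Hammond, and Pete (2022) solve a slowed-down stake game on trees. The idea of bidding in proportion to the increments of a random-play value comes from bidding games (Lazarus et al., 1999). Avni, Henzinger, and Ibsen-Jensen (2018) and Avni, Jecker, and \v{Z}ikeli\'c (2021) combine it with a scaling of bids to the budget, in games with long-run average payoffs. Our renegotiation strategies adapt that idea, in the spirit of Kelly (1956), to finite contests with an arbitrary victory rule.

Section~\ref{sec:model} describes the model. Section~\ref{sec:equi} states and proves the three theorems. Section~\ref{sec:disc} discusses the assumptions and implications, and Section~\ref{sec:conc} concludes. Auxiliary proofs are in the Appendix.

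\section{Model}\label{sec:model}

Teams $A$ and $B$ meet in battles $t=1,\dots,n$. Battle $t$ is fought by risk-neutral players $A(t)$ and $B(t)$, who take part in no other battle. Given efforts, results are independent. Write $X_t=1$ if $A$ wins battle $t$ and $X_t=0$ otherwise. A \emph{victory rule} is any nonconstant, nondecreasing function $f:\{0,1\}^n\to\{0,1\}$, and $A$ wins the contest when $f(X)=1$. Manager $i$ has a budget $W_i>0$ and maximizes her team's winning probability $\Prob_i$. Let $\omega\triangleq W_A/W_B$.

A \emph{timing} divides the battles into clusters that are played in sequence. Battles within a cluster are simultaneous, the results of earlier clusters are public, and all battles are played. We number the battles so that earlier clusters come first.

\subsection{Contest Technology}

A player's \emph{stake} is his expected reward if he wins his battle minus his expected reward if he loses it. Effort has constant marginal cost, and success functions are homogeneous of degree zero. We work with the resulting reduced form: at stakes $s_A,s_B>0$, player $A(t)$ wins with probability $p_t(s_A/s_B)$. As in KLZ, a player who alone has a positive stake wins for sure, so $p_t(0)=0$. If neither stake is positive, we allow any winning probability. Let $o_t\triangleq p_t/(1-p_t)$ denote the odds.

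\begin{assumption}\label{ass:concave}
Each $p_t$ maps $(0,\infty)$ onto $(0,1)$ and is continuously differentiable with $p_t'>0$. Both $p_t(x)$ and $1-p_t(1/x)$ are concave in $x$.
\end{assumption}

We maintain Assumption~\ref{ass:concave} throughout. The next condition is used only for Theorem~\ref{thm:reneg}(ii) and its corollary.

\begin{assumption}\label{ass:odds}
Both $o_t(x)$ and $1/o_t(1/x)$ are concave in $x$.
\end{assumption}

Assumption~\ref{ass:odds} restates KLZ's curvature condition, and all their technologies satisfy both assumptions. Both assumptions are symmetric between the teams, so it suffices to prove each guarantee for manager $B$.

Two benchmarks will appear. If rewards are fixed shares of a team prize, alignment at budget ratio $z$ makes the \emph{stake} ratio equal to $z$ in every battle. Let $F(z)$ be the probability that $f(X)=1$ when the $X_t$ are independent with means $p_t(z)$. Under simple majority, $F(\omega)$ is KLZ's equilibrium winning probability.

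If instead only battle winners are paid, a stake ratio $x$ gives a ratio $x\,o_t(x)$ of \emph{expected payments}. Let $x_t(z)$ be the unique solution of $x\,o_t(x)=z$, and define
\begin{equation}\label{eq:effective}
\hat p_t(z)\triangleq p_t(x_t(z)),\qquad
\gamma_t(z)\triangleq\frac{r}{1+r},\quad\text{where } r=\frac{x\,o_t'(x)}{o_t(x)}\ \text{ at } x=x_t(z).
\end{equation}
We call $\gamma_t\in(0,1)$ the \emph{effective discriminatory power}. Define $\hat F(z)$ like $F(z)$, with $\hat p_t$ in place of $p_t$.

\paragraph{Leading examples.}
Let $\rho_t$ be $B(t)$'s marginal cost divided by $A(t)$'s. A Tullock battle with exponent $r_t\in(0,1]$ has $o_t(x)=(\rho_tx)^{r_t}$, so
\[
\gamma_t=\frac{r_t}{1+r_t},\qquad \frac{\hat p_t(z)}{1-\hat p_t(z)}=(\rho_tz)^{\gamma_t}.
\]
The case $r_t=1$ is the lottery. An all-pay auction has $p_t(x)=\rho_tx/2$ for $\rho_tx\le1$ and $p_t(x)=1-1/(2\rho_tx)$ otherwise (Hillman and Riley, 1989). It satisfies Assumption~\ref{ass:concave} but not Assumption~\ref{ass:odds}.

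\subsection{Contracts and Budgets}

A \emph{contract} for team $i$ is a list of functions $v_{it}:\{0,1\}^n\to[0,\infty)$, one for each player. The managers announce contracts simultaneously and publicly. Player $i(t)$ then receives $\lambda_iv_{it}(X)$, where $\lambda_i$ depends on how the contract is financed.

\paragraph{Insured contracts.}
Any contract may be announced. Once both are public, an insurer takes the premium $W_i$ and underwrites the largest fraction of team $i$'s contract on which it makes no expected loss:
\[
\lambda_i=\frac{W_i}{\max\{W_i,\ \E\sum_tv_{it}(X)\}}.
\]
The expectation correctly anticipates play, and players take $\lambda_i$ as given. KLZ's schedules $v_{it}=\text{constant}\times\mathbf 1\{i\text{ wins}\}$ remain available and are never scaled down.

\paragraph{Funded contracts.}
There is no insurer, and $\lambda_i=1$. Total payments may not exceed $W_i$ in any state in which team $i$ wins, or $U_i\in[0,W_i]$ in any state in which it loses. The case $U_i=0$ is outcome-contingent sharing within the winning team.

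\medskip
A \emph{play} $\pi$ gives $A$'s winning probability $\pi_t(h)$ in each battle $t$ after each history $h$ of the earlier clusters. It determines the stakes
\[
s_{At}(h)=\lambda_A\bigl(\E[v_{At}\mid h,X_t=1]-\E[v_{At}\mid h,X_t=0]\bigr),
\]
and symmetrically $s_{Bt}(h)$. The expectations are computed by running $\pi$ forward from $h$ with $X_t$ held fixed. A play is a \emph{continuation equilibrium} if each $\pi_t(h)$ is a probability that these stakes produce. There may be several. A contract \emph{secures} $u$ for team $i$ if $\Prob_i\ge u$ in every continuation equilibrium against every rival contract.

\paragraph{Renegotiation.}
Our third regime keeps KLZ's rewards and drops their precommitment. Battles are played one at a time. Before each battle, the managers observe the past and simultaneously promise their current players part of what remains of $W_A$ and $W_B$. Promises are public and binding, and they are paid only if the team wins. A manager need not promise her whole budget. Suppose the current promises are $a$ and $b$, and let $P^+$ and $P^-$ be $A$'s continuation winning probabilities after winning and losing the battle. The stakes are then $(P^+-P^-)a$ and $(P^+-P^-)b$.

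\subsection{Preliminaries}

\begin{lemma}\label{lem:exist}
Every pair of insured or funded contracts has a continuation equilibrium.
\end{lemma}

Write $s^+=\max\{s,0\}$. Since payments are nonnegative,
\begin{equation}\label{eq:LL}
\lambda_A\E[v_{At}\mid h]\ \ge\ \pi_t(h)\,s_{At}(h)^+ .
\end{equation}
The next lemma bounds the right side by an affine function of the winning probability.

\begin{lemma}[Cost of beating the odds]\label{lem:cost}
Fix $z>0$ and a battle $t$, and let
\[
\ell_t(p)\triangleq 1-p+\frac{p-\hat p_t(z)}{\gamma_t(z)\,\hat p_t(z)}.
\]
If stakes $s_A\in\mathbb R$ and $s_B\ge0$ produce the winning probability $y$ for $A(t)$, then
\[
p\,s_A^+\ \ge\ z\,s_B\,\ell_t(p)\qquad\text{for every }p\in[0,y].
\]
If $s_B>0$, equality requires $p=\hat p_t(z)$.
\end{lemma}

\begin{definition}[Win probability added]\label{def:wpa}
Fix reference probabilities $\bar p\in(0,1)^n$ and a nondecreasing $g:\{0,1\}^n\to[0,1]$. The \textbf{forecast} $V_t$ is the expectation of $g$ when the first $t$ results are held at $X_1,\dots,X_t$ and the others are drawn independently from $\bar p$. The \textbf{swing} $\delta_t$ is the value of $V_t$ at $X_t=1$ minus its value at $X_t=0$. The \textbf{win probability added} by battle $t$ is $V_t-V_{t-1}$.
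\end{definition}

The swing depends only on $X_1,\dots,X_{t-1}$. For every $X$, regardless of how the battles are actually played,
\begin{equation}\label{eq:wpa}
V_t-V_{t-1}=\delta_t(X_t-\bar p_t),\qquad 0\le\bar p_t\delta_t\le V_{t-1},\qquad V_n=g(X).
\end{equation}

\section{Equilibrium Characterization}\label{sec:equi}

We state the results for the three regimes and then prove them in turn.

\subsection{Main Results}

\paragraph{Insured contracts.}
Let $p_t^*\triangleq\hat p_t(\omega)$, $\gamma_t\triangleq\gamma_t(\omega)$, $\underline\gamma\triangleq\min_t\gamma_t$, and $P^*\triangleq\hat F(\omega)\in(0,1)$. The \emph{pivotality} $\theta_t$ is the probability that battle $t$ decides the contest when the other results are drawn independently from $p^*$. Following KLZ, define the \emph{salience} of battle $t$ as
\[
S_t\triangleq\gamma_t\,p_t^*(1-p_t^*)\,\theta_t .
\]
Take the forecasts for $g=f$ and $\bar p=p^*$. The \emph{win-probability-added (WPA) contracts} are
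\begin{equation}\label{eq:contract}
v_{At}^*=\Lambda_A\gamma_t(V_t-V_{t-1})^+,\qquad
v_{Bt}^*=\Lambda_B\gamma_t(V_{t-1}-V_t)^+,\qquad
\Lambda_i\triangleq\frac{2W_i}{\underline\gamma P^*(1-P^*)}.
\end{equation}
The constants $\Lambda_i$ serve only to make the budgets bind.

\begin{theorem}[Equilibrium and Alignment under Every Victory Rule]\label{thm:insured}
Consider insured contracts, with any victory rule, timing, and budgets.
\begin{enumerate}
\item[(i)] The WPA contracts secure $P^*$ for $A$ and $1-P^*$ for $B$. Hence, however continuation equilibria are selected, they form a pure-strategy equilibrium, and every equilibrium, pure or mixed, has $\Prob_A=P^*$.
\item[(ii)] Suppose that at least one manager uses her WPA contract, and take any continuation equilibrium with $\Prob_A=P^*$. Then $\pi_t(h)=p_t^*$ after every history $h$ that has positive probability and after which battle $t$ can still affect the result. Moreover, player $i(t)$'s expected reward is
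\[
W_i\,\frac{S_t}{\sum_sS_s},\qquad i\in\{A,B\}.
\]
\end{enumerate}
\end{theorem}

Part (ii) covers the WPA equilibrium itself, and also every other best reply to a WPA contract.

Table~\ref{tab:example} gives an example. Four lottery battles have weights $(2,1,1,1)$, and a team needs weight 3 to win. Costs are equal and $W_A=W_B=1$. The last player is rarely offered a bonus, but when he is, it is the largest. This is what deters a rival from conceding the heavy battle and sweeping the light ones.

\begin{table}[ht]
\centering
\caption{Equilibrium bonuses, after scaling, for weights $(2,1,1,1)$.}\label{tab:example}
\medskip
\begin{tabular}{ccccc}
\hline
$t$ & Bonus offered when & Bonus for winning & $\theta_t$ & Expected reward\\
\hline
1 & always & $1$ & $3/4$ & $1/2$\\
2 & always & $1/3$ & $1/4$ & $1/6$\\
3 & $X_2\ne X_1$ & $2/3$ & $1/4$ & $1/6$\\
4 & $X_2=X_3\ne X_1$ & $4/3$ & $1/4$ & $1/6$\\
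\hline
\end{tabular}
\end{table}

\paragraph{Renegotiation.}
For an integer $L\ge1$, let $\tau_L$ be the probability that reversing fewer than $L$ results can change the winner, when results are independent with means $p_t(\omega)$. Put
\[
\varepsilon_L\triangleq\tau_L+\frac{\log(n+1)}{L}+\frac1{4n}.
\]

\begin{theorem}[Renegotiation]\label{thm:reneg}
Consider renegotiation, with any victory rule and any order of battles. For each of the following bounds, manager $B$ has a pure strategy that enforces it against every strategy of $A$.
\begin{enumerate}
\item[(i)] For any given $z>\omega$, $\displaystyle\Prob_A\le\frac{z}{z-\omega}\,F(z)$. In particular, $\Prob_A\le e(n+1)F(\omega)$.
\item[(ii)] Under Assumption~\ref{ass:odds}, for any given $L$, $\Prob_A\le F(\omega)+\varepsilon_L$.
\end{enumerate}
The symmetric statements hold for $A$. Thus the strategies in (ii) form a $2\varepsilon_L$-equilibrium, and every equilibrium has $|\Prob_A-F(\omega)|\le\varepsilon_L$.
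\end{theorem}

Part (i) identifies the winner of any large contest in which $F$ has a sharp threshold: if $F(z)\to0$ for some fixed $z>\omega$, then $B$ wins with probability tending to one. Part (ii) also gives the winning probability in close contests.

\begin{corollary}[Weighted majority]\label{cor:weighted}
Suppose that $A$ wins when $\sum_tw_tX_t\ge Q$, where $0<w_t\le\bar w$, and let $\sigma^2=\sum_tw_t^2p_t(\omega)(1-p_t(\omega))$. Under Assumption~\ref{ass:odds}, each manager has a pure strategy that guarantees her aligned winning probability up to an error of $C\sqrt{\bar w\log(n+1)/\sigma}$, where $C$ is an absolute constant.
\end{corollary}

\paragraph{Funded contracts.}
Consider a sequence of contests with simultaneous battles, indexed by $n$, with fixed funds $(W_i,U_i)$. We say that the sequence has a \emph{sharp threshold} at $z_c\in(0,\infty)$ if
\begin{enumerate}
\item[(a)] $\hat F_n(z)\to0$ for $z<z_c$ and $\hat F_n(z)\to1$ for $z>z_c$; and
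\item[(b)] for all $z<z'$, the differences $\hat p_t(z')-\hat p_t(z)$ are bounded away from zero, uniformly in $n$ and $t$.
\end{enumerate}
Condition (b) holds whenever the technologies come from a finite set. With identical technologies, the law of large numbers gives (a) for weighted majority if the quota is a fixed interior share of the total weight and the largest weight is a vanishing share. Friedgut and Kalai (1996) show that thresholds are sharp for far more general rules.

\begin{theorem}[The Fund after Defeat]\label{thm:funded}
Consider funded contracts in a sequence of contests with a sharp threshold at $z_c$. There are numbers $\kappa_n\to0$ with the following properties.
\begin{enumerate}
\item[(i)] If $W_A<z_cU_B$, then $B$ has a contract that secures $1-\kappa_n$.
\item[(ii)] If $U_A<z_cW_B$, then $B$ has a contract, paying only after her victory, against which every contract of $A$ admits a continuation equilibrium with $\Prob_B\ge1-\kappa_n$.
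\end{enumerate}
The same conclusions hold for $A$ if $U_A>z_cW_B$ and if $W_A>z_cU_B$, respectively.
\end{theorem}

Boundary cases aside, there are three regions. If $W_A/U_B<z_c$, team $B$ secures victory. If $U_A/W_B>z_c$, team $A$ does. If $U_A/W_B<z_c<W_A/U_B$, the probability that either manager can secure tends to zero, and the players' expectations can make either team the winner.

\subsection{Proof of Theorem~\ref{thm:insured}}

Let $B$ use her WPA contract, let $A$ use any contract, and fix a continuation equilibrium $\pi$. All expectations are taken under $\pi$. Put $\mu\triangleq\lambda_B\Lambda_B>0$, and let $\Pi_B\le W_B$ be team $B$'s expected total payment.

\medskip\noindent\textbf{Step 1: The price of win probability.}
By \eqref{eq:wpa}, $v_{Bt}^*=\Lambda_B\gamma_tp_t^*\delta_t(1-X_t)$. Let $h$ be the history at which battle $t$ is played, and put $d_t(h)\triangleq\E[\delta_t\mid h]$. Given $h$, the result $X_t$ is independent of $X_1,\dots,X_{t-1}$, and hence of $\delta_t$. Suppressing the argument $h$, we obtain
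\[
s_{Bt}=\mu\gamma_tp_t^*d_t,\qquad
\lambda_B\E[v_{Bt}^*\mid h]=(1-\pi_t)s_{Bt},\qquad
\E[V_t-V_{t-1}\mid h]=d_t(\pi_t-p_t^*).
\]
Inequality \eqref{eq:LL} and Lemma~\ref{lem:cost} with $z=\omega$ now give
\begin{equation}\label{eq:local}
\lambda_A\E[v_{At}\mid h]\ \ge\ \omega s_{Bt}\ell_t(\pi_t)
\ =\ \omega\lambda_B\E[v_{Bt}^*\mid h]+\omega\mu\,\E[V_t-V_{t-1}\mid h].
\end{equation}
Take expectations and sum over $t$. The forecasts telescope from $V_0=P^*$ to $V_n=f(X)$, and $A$'s expected total payment is at most $W_A=\omega W_B$. Therefore
\begin{equation}\label{eq:global}
W_B\ \ge\ \Pi_B+\mu\,(\Prob_A-P^*).
\end{equation}

\medskip\noindent\textbf{Step 2: Security.}
Suppose that $\Prob_A\ge P^*$. We claim that $\lambda_B<1$. Whenever $B$ wins the contest, the forecast falls from $P^*$ to $0$, so $\sum_tv_{Bt}^*\ge\Lambda_B\underline\gamma P^*$. If $\lambda_B=1$, then \eqref{eq:global} yields
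\[
W_B\ \ge\ \Lambda_B\bigl[\underline\gamma P^*(1-\Prob_A)+\Prob_A-P^*\bigr]
\ \ge\ \Lambda_B\underline\gamma P^*(1-P^*)=2W_B,
\]
which is impossible. Thus $\lambda_B<1$, which means that $\Pi_B=W_B$. Then \eqref{eq:global} forces $\Prob_A=P^*$. Hence $B$ secures $1-P^*$, and by symmetry $A$ secures $P^*$. The game is constant-sum, so part (i) follows.

\medskip\noindent\textbf{Step 3: Alignment.}
Suppose that $\Prob_A=P^*$. By Step 2, \eqref{eq:global} is an equality. So is \eqref{eq:local} at every history of positive probability. At such histories, Lemma~\ref{lem:cost} gives
\begin{equation}\label{eq:either}
\pi_t(h)=p_t^*\quad\text{or}\quad d_t(h)=0.
\end{equation}
The last term of \eqref{eq:local} therefore vanishes, and $A(t)$'s expected reward is $\omega$ times $B(t)$'s. The latter equals $\mu\gamma_tp_t^*(1-p_t^*)\E\delta_t$.

It remains to compute $\E\delta_t$ and $d_t(h)$. For $0\le s<t$, let $M_s$ be the expectation of $\delta_t$ when the first $s$ results are held fixed and the others are drawn from $p^*$. Then $M_0=\theta_t$ and $M_{t-1}=\delta_t$. Moreover, $M_s-M_{s-1}=m_s(X_s-p_s^*)$, where $m_s$ depends only on $X_1,\dots,X_{s-1}$.

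If $\delta_s=0$, then, because $f$ is monotone and $p^*$ is interior, $f$ does not depend on $X_s$ given $X_1,\dots,X_{s-1}$. Hence $m_s=0$. Applying \eqref{eq:either} to battle $s$, we get $\E[M_s-M_{s-1}\mid h]=0$ at each history $h$ of positive probability at which $s$ is played. Summing over $s$ gives $\E\delta_t=\theta_t$. Thus $B(t)$'s expected reward is $\mu S_t$, and these rewards sum to $W_B$.

Finally, suppose that battle $t$ is played at a history $h$ of positive probability, consisting of the first $j$ results. Summing over $j<s<t$ gives $d_t(h)=M_j$. This is positive if battle $t$ can still affect the result, and then \eqref{eq:either} gives $\pi_t(h)=p_t^*$. \qed

\subsection{Proof of Theorem~\ref{thm:reneg}}

Fix $z>\omega$ and use the reference probabilities $\bar p_t=p_t(z)$. Define $B$'s \emph{slack} as
\[
D\triangleq z\times(\text{$B$'s unpromised budget})-(\text{$A$'s unpromised budget}).
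\]
It starts at $(z-\omega)W_B>0$ and never exceeds $zW_B$. Manager $B$ will make promises in proportion to her slack. If $A$ outbids her, the slack grows, and so do $B$'s later promises.

\medskip\noindent\textbf{Step 1: The strategies.}
For part (i), let $g=f$. For part (ii), let $g(X)=(1-\operatorname{dist}(X)/L)^+$, where $\operatorname{dist}(X)$ is the least number of results that must be reversed for $A$ to win. This function is nondecreasing, is at least $f$, and has swings of at most $1/L$. Before battle $t$, write $V=V_{t-1}$ and $\delta=\delta_t$, and set
\[
\begin{array}{lll}
\text{in part (i):}&\beta=\delta/V,&\Psi(V,D)=zW_BV/D;\\[4pt]
\text{in part (ii):}&\beta=2L\delta,&\Psi(V,D)=V+\dfrac{1}{2L}\log\dfrac{zW_B}{D}.
\end{array}
\]
Manager $B$ promises $b=\beta Dp_t'(z)$ if $D>0$ and $\delta>0$, and she promises nothing otherwise.

This promise is feasible if $\beta zp_t'(z)\le1$, because $B$'s unpromised budget is at least $D/z$. In part (i), concavity gives $zp_t'(z)\le\bar p_t$, and $\bar p_t\delta\le V$ by \eqref{eq:wpa}. In part (ii), $\beta\le2$, and concavity of the odds gives
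\begin{equation}\label{eq:quarter}
xp_t'(x)=\frac{xo_t'(x)}{o_t(x)}\,p_t(x)(1-p_t(x))\le\frac14\qquad\text{for all }x>0.
\end{equation}

\medskip\noindent\textbf{Step 2: One battle.}
Suppose that $b>0$ and that $A$ promises $xb$. Put $p=p_t(x)$. The new slack, and the mean of the new forecast when $A$ wins the battle with probability $p$, are
\[
D'=D\bigl[1+\beta p_t'(z)(x-z)\bigr],\qquad V'=V+\delta(p-\bar p_t).
\]
In part (i), concavity of $p_t$ gives $D'/D\ge1+\beta(p-\bar p_t)=V'/V$.

In part (ii), consider $\varphi(o)=\exp(\beta o/(1+o))$. It is increasing, and
\[
\varphi''(o)=\frac{\beta\varphi(o)\,[\beta-2(1+o)]}{(1+o)^4}\le0 .
\]
So $e^{\beta p_t}=\varphi\circ o_t$ is concave. Its tangent at $z$ gives $D'/D\ge e^{\beta(p-\bar p_t)}=e^{2L(V'-V)}$. In both parts,
\begin{equation}\label{eq:potential}
\Psi(V',D')\le\Psi(V,D)\qquad\text{whenever }D'>0.
\end{equation}

\medskip\noindent\textbf{Step 3: Backward induction.}
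Fix a strategy of $A$. We claim that, at every history with $D>0$, her continuation winning probability is at most $\Psi(V,D)$. After the last battle this holds because $\Psi(V_n,D)\ge g(X)\ge f(X)$.

Before battle $t$, condition on $A$'s promise. If $\delta=0$, the forecast does not move and the slack does not fall, so the claim follows from the induction hypothesis. Let $\delta>0$. If $P^+>P^-$, the stake ratio is $x$. If not, $A$'s winning probability is at most $P^-$ however the battle is resolved. In either case it is at most
\begin{equation}\label{eq:onestep}
(1-p)P^-+p\max\{P^-,P^+\}.
\end{equation}
Suppose that $D'>0$. Since $\Psi$ is affine and increasing in $V$, the induction hypothesis bounds \eqref{eq:onestep} by $\Psi(V',D')$, and \eqref{eq:potential} applies.

The case $D'\le0$ can occur only in part (i), where it implies $V'=0$. Then $p=0$, and the forecast after a loss by $A$ is zero. Hence $P^-=0$, and \eqref{eq:onestep} is zero. This proves the claim.

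\medskip\noindent\textbf{Step 4: The initial history.}
In part (i), the claim gives $\Prob_A\le zF(z)/(z-\omega)$. Take $z=\omega(1+1/n)$. Concavity gives $p_t(z)\le(1+1/n)p_t(\omega)$, and monotonicity gives $1-p_t(z)\le1-p_t(\omega)$. So the probability of each profile $X$ rises by a factor of at most $e$, and $F(z)\le eF(\omega)$.

In part (ii), take $z=\omega(1+n^{-2})$. The claim gives
\[
\Prob_A\le V_0+\frac{\log(n^2+1)}{2L}\le V_0+\frac{\log(n+1)}{L}.
\]
By concavity and \eqref{eq:quarter}, $\sum_t[p_t(z)-p_t(\omega)]\le1/(4n)$. So $V_0$ exceeds the mean of $g$ under the probabilities $p_t(\omega)$ by at most $1/(4n)$. That mean is at most $F(\omega)+\tau_L$. \qed

\begin{remark}
The bound \eqref{eq:onestep} also holds if the managers spend their budgets directly and $A$ wins battle $t$ with probability $p_t(a/b)$. Theorem~\ref{thm:reneg} therefore applies to sequential Colonel Blotto games with these success functions and any victory rule.
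\end{remark}

\subsection{Proof of Theorem~\ref{thm:funded}}

We need two lemmas. The first shows that a manager who pays WPA bonuses until her fund runs short still makes victory expensive for her rival.

\begin{lemma}[Capped bonuses]\label{lem:cap}
Fix $z>0$ and a nondecreasing $g:\{0,1\}^n\to[0,1]$. Form the forecasts with $\bar p_t=\hat p_t(z)$, and let $\ell_t$ be as in Lemma~\ref{lem:cost}. There are functions $b_t(X_1,\dots,X_{t-1})\ge0$ such that, for every $X$,
\[
\sum_tb_t(1-X_t)\le1\qquad\text{and}\qquad\sum_tb_t\,\ell_t(X_t)\ge g(X)-V_0.
\]
\end{lemma}

\begin{proof}
Put $c_t=\gamma_t(z)\bar p_t\delta_t$. Let $T$ be the first $t$ with $\sum_{s<t}c_s(1-X_s)+c_t>1$, and let $T=n+1$ if there is none. Set $b_t=c_t\mathbf 1\{t<T\}$. This depends only on earlier results, and the first inequality holds by construction. By \eqref{eq:wpa},
\[
\sum_tb_t\,\ell_t(X_t)=\sum_{t<T}c_t(1-X_t)+V_{T-1}-V_0.
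\]
If $T=n+1$, the right side is at least $g(X)-V_0$. Otherwise it exceeds $1-c_T+V_{T-1}-V_0$, which is at least $1-V_0$ because $c_T\le V_{T-1}$.
\end{proof}

With $g=f$, the resulting lower bound on $A$'s cost is small whenever her winning probability is small. We therefore use a larger function $g$, whose mean is close to one as soon as $A$ has a non-negligible chance of victory. For $\pi\in[0,1]^n$, let $\E_\pi$ refer to independent results with means $\pi_t$, and let $P(\pi)\triangleq\E_\pi f$. The second lemma is a form of reverse hypercontractivity (Mossel, Oleszkiewicz, and Sen, 2013). The Appendix proves it directly, by the induction method of Talagrand (1995).

\begin{lemma}\label{lem:sprinkle}
Let $\epsilon\in(0,1)$ and $\alpha=\log(1+\epsilon)/\log(1/\epsilon)$. Let $u(X)$ be the probability that $A$ wins the contest after each zero of $X$ is changed to one independently with probability $\epsilon$. Then $\E_\pi[u^{-\alpha}]\le1/P(\pi)$ whenever $P(\pi)>0$.
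\end{lemma}

Fix $0<z<z'<z_c$, with $W_A<zU_B$ in part (i) and $U_A<zW_B$ in part (ii). By condition (b), we can choose $\epsilon\in(0,1)$ with $\hat p_t(z)+\epsilon\le\hat p_t(z')$ for all $n$ and $t$. Put
\[
\eta\triangleq\hat F_n(z')^{1/2},\qquad g\triangleq\mathbf 1\{u\ge\eta\}.
\]
Then $\eta\to0$ by condition (a), and $g$ is nondecreasing. Under the probabilities $\hat p_t(z)$, the mean of $u$ is at most $\hat F_n(z')=\eta^2$, so $V_0\le\eta$. By Lemma~\ref{lem:sprinkle} and Markov's inequality, $\E_\pi g\ge1-\eta^\alpha/P(\pi)$. Thus
\begin{equation}\label{eq:amplify}
\E_\pi g-V_0\ \ge\ 1-\eta-\frac{\eta^\alpha}{P(\pi)}\qquad\text{whenever }P(\pi)>0.
\end{equation}
Take the functions $b_t$ of Lemma~\ref{lem:cap} for this $g$.

\medskip\noindent\textbf{Part (i).}
Let $B$ offer $v_{Bt}=U_Bb_t(1-X_t)$, which is affordable in every state. Consider any contract of $A$ and any continuation equilibrium $\pi$ with $P(\pi)>0$. Then $s_{Bt}=U_B\E_\pi b_t$. Since $\ell_t$ is affine and $b_t$ is independent of $X_t$, we have $s_{Bt}\ell_t(\pi_t)=U_B\E_\pi[b_t\ell_t(X_t)]$. Combining \eqref{eq:LL}, Lemmas~\ref{lem:cost} and~\ref{lem:cap}, and \eqref{eq:amplify} gives
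\[
W_A\ \ge\ \E_\pi\sum_tv_{At}\ \ge\ zU_B\Bigl(1-\eta-\frac{\eta^\alpha}{P(\pi)}\Bigr).
\]
For large $n$, this yields $P(\pi)\le\eta^\alpha/\bigl(1-\eta-W_A/(zU_B)\bigr)$. The bound tends to zero and does not depend on $A$'s contract or on $\pi$.

\medskip\noindent\textbf{Part (ii).}
Let $\tilde b_t\triangleq b_t\,[1-f(X^{t\to0})]$, where $X^{t\to0}$ is $X$ with coordinate $t$ set to zero. Let $B$ offer $v_{Bt}=W_B\tilde b_t(1-X_t)$. This contract pays at most $W_B$, and it pays only when $B$ wins.

If $f(X)=0$, then $\tilde b_t=b_t$ for all $t$. If $f(X)=1$, then $\tilde b_t=0$ whenever $X_t=0$, while $\ell_t(1)>0$. In both cases,
\begin{equation}\label{eq:tilde}
\sum_t\tilde b_t\,\ell_t(X_t)\ \ge\ g(X)-V_0-f(X).
\end{equation}

Fix a contract of $A$ and put $\kappa\triangleq\eta^{\alpha/2}$. Let $\Gamma(\pi)$ be the set of probability vectors produced by the stakes at $\pi$. As the proof of Lemma~\ref{lem:exist} shows, $\Gamma$ has nonempty convex values and a closed graph. So does
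\[
\widetilde\Gamma(\pi)\triangleq
\begin{cases}
\Gamma(\pi),&P(\pi)<\kappa,\\
\operatorname{conv}(\Gamma(\pi)\cup\{0\}),&P(\pi)=\kappa,\\
\{0\},&P(\pi)>\kappa.
\end{cases}
\]
By Kakutani's theorem, $\widetilde\Gamma$ has a fixed point $\pi$. Since $P(0)=0$, we have $P(\pi)\le\kappa$.

Suppose that $P(\pi)=\kappa$. Then $\pi\le y$ coordinatewise for some $y\in\Gamma(\pi)$, so Lemma~\ref{lem:cost} applies with $p=\pi_t$. The function $\tilde b_t$ does not depend on $X_t$. We can therefore repeat the calculation of part (i), using \eqref{eq:tilde}, and obtain
\[
U_A+\kappa W_A\ \ge\ \E_\pi\sum_tv_{At}\ \ge\ zW_B(1-\eta-2\kappa).
\]
This fails for all large $n$, whatever $A$'s contract. Hence $P(\pi)<\kappa$ and $\pi\in\Gamma(\pi)$, so $\pi$ is the required continuation equilibrium. \qed

\section{Discussion}\label{sec:disc}

\subsection{The Roles of Flexibility and Insurance}

Flexibility of rewards cannot be dispensed with. The next result makes the example of the Introduction precise.

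\begin{proposition}\label{prop:fixed}
Let there be three districts, each decided by the majority of $m$ lottery battles with equal costs, where $m$ is odd. A team needs two districts to win. Fix $\omega\in(2/3,3/2)$. With precommitted fixed shares, every schedule of either manager can be beaten with probability tending to one as $m\to\infty$. In particular, there is no pure-strategy equilibrium for large $m$.
\end{proposition}

In the same contest, Theorem~\ref{thm:insured} gives an exact equilibrium. Theorem~\ref{thm:reneg}(ii) gives a vanishing error, because $\tau_L=O(L/\sqrt m)$. Theorem~\ref{thm:funded} shows that, with $U_i=W_i$, the richer team secures victory in the limit.

Under renegotiation, on the other hand, the aligned probability is not exact in general. The factor $e(n+1)$ is nearly the best possible.

\begin{proposition}\label{prop:sharp}
For every $n\ge4$, there is a weighted majority contest with lottery battles in which, under renegotiation, manager $A$ has a mixed strategy that guarantees
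\[
\Prob_A\ \ge\ \frac{n-1}{5\log(n-1)}\,F(\omega).
\]
\end{proposition}

\subsection{Implications and Applications}

\paragraph{Performance pay helps the underdog.}
With Tullock battles, insured contracts replace the aligned odds $(\rho_t\omega)^{r_t}$ by $(\rho_t\omega)^{r_t/(1+r_t)}$. Every battle moves toward even odds, because the favorite collects his bonus more often and is therefore more expensive to motivate. If $A$ is the favorite in every battle, then $\hat F(\omega)\le F(\omega)$.

\paragraph{Timing.}
Neither $P^*$ nor the expected rewards in Theorem~\ref{thm:insured} depend on the timing. The invariance of winning probabilities found by Fu, Lu, and Pan (2015) and by KLZ thus extends to insured contracts under all victory rules. Corollary~\ref{cor:weighted} shows that it approximately survives renegotiation in large weighted majority contests.

\paragraph{Paying after defeat.}
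KLZ observe that a payment triggered by team defeat alone only weakens incentives. A payment to those who won their own battles in a losing team works differently, since it keeps stakes positive when players expect to lose. In the political interpretation, Theorem~\ref{thm:funded} says that a party which can reward its candidates only out of the spoils of office is exposed to self-fulfilling pessimism, however large those spoils are. Sufficient resources in opposition remove this exposure.

\section{Concluding Remarks}\label{sec:conc}

With fixed prize shares, an aligned equilibrium exists under simple majority but can fail under other rules. With insured outcome-contingent rewards, one exists under every monotone rule, and it pays for win probability added. Versions of the same scheme bound the winning probability under renegotiation and determine who can secure victory with a hard budget in a large contest.

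Three questions remain open. The first is the exact solution of the hard-budget games with few battles. The second is the outcome under funded contracts at the threshold itself or with sequential battles. The third, already posed by KLZ, is what replaces alignment when technologies are not homogeneous of degree zero.

\newpage
\appendix
\begin{center}{\LARGE Appendix}\end{center}

\section{Proofs for Section~\ref{sec:model}}

\subsection*{Proof of Lemma~\ref{lem:exist}}

Plays form a finite-dimensional cube. Expected payments are polynomials in the play, so the factors $\lambda_i$ and all stakes are continuous in it. The probability produced by a pair of stakes is a continuous function on the open set where at least one stake is positive. Elsewhere it may be any point of $[0,1]$. Hence the correspondence that sends a play to the plays produced by its stakes has nonempty convex values and a closed graph. Kakutani's theorem gives a fixed point. \qed

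\subsection*{Proof of Lemma~\ref{lem:cost}}

The case $s_B=0$ is immediate. Let $s_B>0$, so that $y<1$. Let $\xi$ be the inverse of $p_t$, with $\xi(0)=0$. Then $s_A^+=s_B\xi(y)\ge s_B\xi(p)$. Put $C(p)\triangleq p\,\xi(p)$. It suffices to show that $C(p)\ge z\ell_t(p)$, with equality only at $\bar p\triangleq\hat p_t(z)$.

By Assumption~\ref{ass:concave}, $\xi$ is convex and strictly increasing. So $C'=\xi+p\xi'$ is strictly increasing, and $C$ is strictly convex on $[0,1)$. With $x=x_t(z)$ and $r$ as in \eqref{eq:effective},
\[
x=\frac{z(1-\bar p)}{\bar p},\qquad\xi'(\bar p)=\frac{x}{r\bar p(1-\bar p)}.
\]
Therefore $C(\bar p)=z(1-\bar p)=z\ell_t(\bar p)$ and
\[
C'(\bar p)=\frac{z(1-\bar p)}{\bar p}+\frac{z}{r\bar p}
=z\Bigl(\frac{1}{\gamma_t(z)\bar p}-1\Bigr)=z\ell_t'.
\]
Thus $z\ell_t$ is the tangent to $C$ at $\bar p$. \qed

\section{Proofs for Section~\ref{sec:equi}}

\subsection*{Proof of Corollary~\ref{cor:weighted}}

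We may assume that $\bar w\le\sigma$, since otherwise the claim is trivial for $C\ge2$. If fewer than $L$ reversals can change the winner, then $|\sum_tw_tX_t-Q|\le L\bar w$. The third absolute central moments of the summands add up to at most $\bar w\sigma^2$. By the Berry--Esseen theorem, the distribution function of the standardized sum is within $O(\bar w/\sigma)$ of the standard normal one. Hence $\tau_L=O(L\bar w/\sigma)$. Also $1/n\le\bar w/\sigma$, because $\sigma\le\bar w\sqrt n$. Now apply Theorem~\ref{thm:reneg}(ii) with $L=\lceil(\sigma\log(n+1)/\bar w)^{1/2}\rceil$. \qed

\subsection*{Proof of Lemma~\ref{lem:sprinkle}}

We use induction on $n$, allowing $f$ to be constant. For $n=0$, the hypothesis gives $f=u=1$.

For $n\ge1$, let $f_0\le f_1$ be the rules obtained by fixing $X_n$ at $0$ and $1$. Let $u_0,u_1$ and $P_0\le P_1$ be the corresponding functions and winning probabilities. Then $P_1>0$. Put $w=1-P_0/P_1$ and $q=1-\pi_n$, so that $P(\pi)=P_1(1-qw)$. On $\{X_n=1\}$ we have $u=u_1$, and on $\{X_n=0\}$ we have $u=\tilde u\triangleq(1-\epsilon)u_0+\epsilon u_1$. We claim that
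\[
\E_\pi[\tilde u^{-\alpha}]\le\frac{1+w}{P_1}.
\]

If $w\ge\epsilon$, the claim follows from $\tilde u\ge\epsilon u_1$, the identity $\epsilon^{-\alpha}=1+\epsilon$, and the induction hypothesis.

If $w<\epsilon$, then $P_0>0$. We have $\tilde u\ge u_0^{1-\epsilon}u_1^\epsilon$, so H\"older's inequality and the induction hypothesis give
\[
P_1\,\E_\pi[\tilde u^{-\alpha}]\le\frac{(1-w)^\epsilon}{1-w}\le\frac{1-\epsilon w}{1-w}\le\frac{1-w^2}{1-w}=1+w.
\]

This proves the claim. Averaging over $X_n$, we conclude that
\[
P(\pi)\,\E_\pi[u^{-\alpha}]\le(1-qw)(1+qw)\le1.
\]
\qed

\section{Proofs for Section~\ref{sec:disc}}

\subsection*{Proof of Proposition~\ref{prop:fixed}}

In KLZ's allocation game, $A$ wins battle $t$ with probability $v_{At}/(v_{At}+v_{Bt})$. Fix $c\in(1,3\omega/2)$ and a schedule for $B$. Her two least-funded districts receive at most $2W_B/3$ in total. So $A$ can choose a strictly positive schedule with $v_{At}\ge cv_{Bt}$ throughout those districts. She then wins each of their battles with probability at least $c/(1+c)>1/2$. By Chebyshev's inequality, she carries both districts with probability tending to one, uniformly in $B$'s schedule. Since $1/\omega>2/3$, the same argument applies to $B$. In a pure-strategy equilibrium, both winning probabilities would have to be close to one, which is impossible. \qed

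\subsection*{Proof of Proposition~\ref{prop:sharp}}

Let $d=n-1\ge3$. Give battle 1 weight $d$ and every other battle weight 1, and let $A$ win with total weight at least $d$. Take $W_A=W_B=1$, $\rho_1=\epsilon^d$, and $\rho_t=\epsilon$ for $t>1$. Then $F(1)/\epsilon^d\to2$ as $\epsilon\to0$.

Manager $A$ tosses a fair coin. On heads, she promises her whole budget in battle 1. On tails, she promises $1/d$ in each later battle. Suppose that $B$ promises $b$ in battle 1. On heads, $A$ wins with probability at least $\epsilon^d/(\epsilon^d+b)$. On tails, let $b_2,\dots,b_n$ be $B$'s promises along the path on which $A$ loses battle 1 and wins the others. They sum to at most $1-b$. By the inequality of arithmetic and geometric means, $A$ wins with probability at least
\[
\prod_{t>1}\frac{\epsilon}{\epsilon+db_t}\ \ge\ \frac{\epsilon^d}{(\epsilon+1-b)^d}.
\]
Put $b_0=(\log d)/d$. Using the first bound when $b\le b_0$ and the second when $b>b_0$, we find that $A$ guarantees
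\[
\frac{\epsilon^d}{2}\min\Bigl\{\frac1{\epsilon^d+b_0},\ \frac1{(\epsilon+1-b_0)^d}\Bigr\}.
\]
Since $(1-b_0)^{-d}\ge d\ge d/\log d$, the ratio of this guarantee to $F(1)$ tends to $d/(4\log d)$ as $\epsilon\to0$. A small enough $\epsilon$ gives the claim. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Anbarci, N., K. Cingiz, and M. S. Ismail (2023). Proportional resource allocation in dynamic $n$-player Blotto games. \emph{Mathematical Social Sciences} 125. arXiv:2010.05087.

Avni, G., T. A. Henzinger, and R. Ibsen-Jensen (2018). Infinite-duration poorman-bidding games. \emph{Proceedings of WINE}. arXiv:1804.04372.

Avni, G., I. Jecker, and D. \v{Z}ikeli\'c (2021). Infinite-duration all-pay bidding games. \emph{Proceedings of SODA}. arXiv:2005.06636.

Dal B\'o, E. (2007). Bribing voters. \emph{American Journal of Political Science} 51, 789--803.

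Duffy, J., and A. Matros (2015). Stochastic asymmetric Blotto games: Some new results. \emph{Economics Letters} 134, 4--8.

Feng, X., Q. Jiao, Z. Kuang, and J. Lu (2024). Optimal prize design in team contests with pairwise battles. \emph{Journal of Economic Theory} 215, 105765.

Friedgut, E., and G. Kalai (1996). Every monotone graph property has a sharp threshold. \emph{Proceedings of the American Mathematical Society} 124, 2993--3002.

Fu, Q., J. Lu, and Y. Pan (2015). Team contests with multiple pairwise battles. \emph{American Economic Review} 105, 2120--2140.

Fu, Y., A. Hammond, and G. Pete (2022). Stake-governed tug-of-war and the biased infinity Laplacian. arXiv:2206.08300.

Hillman, A. L., and J. G. Riley (1989). Politically contestable rents and transfers. \emph{Economics and Politics} 1, 17--39.

Kelly, J. L. (1956). A new interpretation of information rate. \emph{Bell System Technical Journal} 35, 917--926.

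Klumpp, T., K. A. Konrad, and A. Solomon (2019). The dynamics of majoritarian Blotto games. \emph{Games and Economic Behavior} 117, 402--419.

Kuang, Z., J. Lu, and Y. Zhu (2026). Dividing the spoils: Strategic prize allocation in team contests. arXiv:2605.25349.

Lake, M. (1979). A new campaign resource allocation model. In S. J. Brams, A. Schotter, and G. Schw\"odiauer (eds.), \emph{Applied Game Theory}. Physica-Verlag.

Lazarus, A. J., D. E. Loeb, J. G. Propp, W. R. Stromquist, and D. H. Ullman (1999). Combinatorial games under auction play. \emph{Games and Economic Behavior} 27, 229--264.

Mills, E. G., and H. D. Mills (1970). \emph{Player Win Averages}. A. S. Barnes.

Mossel, E., K. Oleszkiewicz, and A. Sen (2013). On reverse hypercontractivity. \emph{Geometric and Functional Analysis} 23, 1062--1097.

Myerson, R. B. (1993). Incentives to cultivate favored minorities under alternative electoral systems. \emph{American Political Science Review} 87, 856--869.

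Prat, A., and A. Rustichini (2003). Games played through agents. \emph{Econometrica} 71, 989--1026.

Snyder, J. M. (1989). Election goals and the allocation of campaign resources. \emph{Econometrica} 57, 637--660.

Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publications Math\'ematiques de l'IH\'ES} 81, 73--205.

\endgroup
\end{document}
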